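\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\bi}{\mathbf i}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[On the lower central series over the integers]{On the lower central series of a free associative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_m(A_n)$ be the lower central series quotients of the free associative ring on $n$ generators. We describe the group $B_2(A_n)$ by generators and relations. At the prime $2$ this proves a conjecture of Bhupatiraju, Etingof, Jordan, Kuszmaul and Li. For all $m\ge3$, all $n$ and all primes $p>m$ we determine the $p$-torsion of $B_m(A_n)$. It is zero for even $m$, and for odd $m$ it is an explicit subgroup of the integral De Rham cohomology of affine space. In spite of this torsion, $B_m$ has the same Hilbert series in characteristic $p>m$ as in characteristic zero.
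\end{abstract}

\maketitle

\section{Introduction}

For an associative ring $A$ put $L_1=A$, $L_{m+1}=[A,L_m]$ and $B_m(A)=L_m/L_{m+1}$. Let $A_n(K)$ be the free algebra on $n$ generators over a commutative ring $K$.

For $K=\C$, Feigin and Shoikhet \cite{FS} identified $B_2(A_n)$ with the closed differential forms of positive even degree. Dobrovolska, Kim and Ma \cite{DKM} found a basis of this space, with $2^{n-2}$ elements in each multidegree $\bi=(i_1,\dots,i_n)$ with positive entries. They also determined $B_3(A_2)$ and $B_4(A_2)$, and $B_3(A_n)$ was then found in \cite{AJ}.

For $K=\Z$ the quotients have torsion. Bhupatiraju, Etingof, Jordan, Kuszmaul and Li \cite{BEJKL} computed the odd torsion of $B_2$. They bounded the $2$-torsion from above and conjectured that the bound is attained. For $m\ge3$ they collected computer data and conjectured that the order of a torsion element divides $g=\gcd(i_1,\dots,i_n)$. Krasilnikov \cite{Kr} found a multilinear counterexample in $B_3(A_5)$, at the prime $3$.

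In this paper we determine $B_2(A_n(\Z))$ completely, and the torsion of every $B_m(A_n(\Z))$ after inverting $m!$. In Section 2 we show that
$$B_2(A_n(\Z))[\bi]\cong\Z^{2^{n-2}}\oplus(\Z/g)^{2^{n-2}-1}.$$
This gives a basis of $B_2$ over every field, extending the main theorem of \cite{DKM}, and it proves the conjecture on $2$-torsion. In Section 3 we state our theorem for $m\ge3$. It says that, after inverting $m!$, the group $B_m(A_n(\Z))[\bi]$ is torsion-free for even $m$, while for odd $m$ its torsion is
$$\bigoplus_{q\ge3\text{ odd}}\bigl(\Z/\gcd(g,q)\bigr)^{\binom{n-1}{q+m-4}}.$$
Section 4 contains the description of the ideals $AL_{2k+1}$ which the proof needs. In Section 5 we construct torsion classes from Pfaffians, and in Section 6 we finish the proof. We do not determine the $p$-torsion of $B_m$ for $m\ge3$ and $p\le m$.

Several of our tools come from elsewhere. The Fedosov product on noncommutative forms is from \cite{CQ}, and was related to this problem in Etingof's appendix to \cite{DKM}. The complex with differentials $b,\nabla$ below is the $X$-complex of \cite{CQ}, and the filtration $F$ is that of \cite{Ka}. Our test algebras are Lie nilpotent for the same reason as the tensor products of Grassmann algebras in \cite{DK}.

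\section{The structure of $B_{n,2}$ over $\Z$}

\subsection{Some notations}
Let $A=A_n(\Z)$, let $V$ be the span of the generators $x_1,\dots,x_n$, and put $B_{n,m}=B_m(A)$ and $M_m=AL_m$. The part of multidegree $\bi$ is denoted by $[\bi]$. Variables which do not occur can be dropped, so we assume that $n\ge2$ and that all $i_a$ are positive. We put $g=\gcd(i_1,\dots,i_n)$.

Let $\Omega$ be the algebra of polynomial differential forms, and let $E$ be the exterior algebra on $e_1,\dots,e_n$. For $J\subset\{1,\dots,n\}$, let $x^{\bi-J}$ be the ordered monomial $x_1^{i_1}\cdots x_n^{i_n}$ with the exponents in $J$ lowered by one. We identify $E$ with $\Omega[\bi]$ by $e_J=x^{\bi-J}dx_J$. Then $d$ is multiplication by $\mu=\sum i_ae_a$. Write $\mu=g\nu$ and $\nu=\sum\nu_ae_a$. The closed forms are $\nu E$, and a closed form is exact if and only if it is divisible by $g$. So the cohomology in multidegree $\bi$ is
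\begin{equation}\label{dR}
H^s\cong(\Z/g)^{\binom{n-1}{s-1}}.
\end{equation}

Define $b:A\otimes V\to A$ by $b(u\otimes x)=[u,x]$. For words $u,v$ put
$$u\nabla v=\sum_{v=v'x_av''}v''uv'\otimes x_a,\qquad \nabla v=1\nabla v,$$
and extend bilinearly. Then $u\nabla(vw)=uv\nabla w+wu\nabla v$ and $b(u\nabla v)=[u,v]$. If we identify $u\otimes x$ with $ux$, then $b$ is the identity minus the rotation of words. Hence $\ker b$ is spanned by the elements $u^{s-1}\nabla u=\frac1s\nabla(u^s)$, where $u$ is a word.

\subsection{The theorem about $B_{n,2}$}
For $J=\{a_1<\dots<a_{2r+1}\}$ put
$$c_J=\bigl[x^{\bi-J}[x_{a_1},x_{a_2}]\cdots[x_{a_{2r-1}},x_{a_{2r}}],\,x_{a_{2r+1}}\bigr],$$
and let $\eta=\nu\prod_{a>a'}\bigl(1+\binom g2\nu_a\nu_{a'}e_ae_{a'}\bigr)$.

\begin{theorem}\label{B2}
The map $e_J\mapsto c_J$ induces an isomorphism
$$E^{\od}/(\mu E^{\ev}+\Z\eta)\to B_{n,2}[\bi].$$
In particular, $B_{n,2}[\bi]\cong\Z^{2^{n-2}}\oplus(\Z/g)^{2^{n-2}-1}$.
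\end{theorem}

Since $A/L_2$ is free, we have $B_2(A_n(K))=B_{n,2}\otimes K$. This gives

\begin{corollary}
Let $K$ be any field. If $i_a\ne0$ in $K$, then the $2^{n-2}$ brackets $c_J$ with $a\notin J$ form a basis of $B_2(A_n(K))[\bi]$. If $g=0$ in $K$, choose $a$ with $\nu_a\neq0$ in $K$. Then the $2^{n-1}-1$ brackets $c_J$ with $J\ne\{a\}$ form a basis.
\end{corollary}

\begin{remark}
The torsion subgroup and these dimensions were conjectured in \cite[Section 4.3]{BEJKL}. They are proved there as upper bounds, and with equality away from $2$. Lemma \ref{span} below is a version of that upper bound. The new point is Lemma \ref{indep}.
\end{remark}

Let $D$ be the quotient of $A\otimes V$ by all elements $\nabla u$ and $[u,v]\nabla w$. Then $B_{n,2}$ is the quotient of $D$ by the image of $\ker b$. The theorem follows from two lemmas.

\begin{lemma}\label{span}
There is a surjection $E^{\od}/\mu E^{\ev}\to D[\bi]$ which sends $e_J$ to the evident lift of $c_J$.
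\end{lemma}

\begin{proof}
Let $\langle u,v\rangle$ be the class of $u\nabla v$. It is skew-symmetric, because $\nabla(uv)=u\nabla v+v\nabla u$, so it vanishes if either argument lies in $L_2$. For any $u,v,w\in A$, expanding $\nabla(uwvv)-\nabla(uvwv)$ gives $\langle w[u,v],v\rangle=0$. Thus $\langle w[u,v],t\rangle$ is alternating in $u,v,t$. Taking $v\in L_2$, we get $\langle M_3,t\rangle=0$.

Modulo $M_3$, commutators are central and $u_J=[x_{a_1},x_{a_2}]\cdots[x_{a_{2r-1}},x_{a_{2r}}]$ is alternating in its indices. Moreover, $A/M_3$ is spanned by the products of ordered monomials with the $u_J$ \cite[Section 3]{BEJKL}. So $e_Je_a\mapsto\langle x^{\bi-(J\cup\{a\})}u_J,x_a\rangle$ is a well-defined surjection $E^{\od}\to D[\bi]$. It sends $e_J\mu$ to $\langle u_J,x^{\bi-J}\rangle$. This is zero, since $u_J=1$ or $u_J\in L_2+M_3$.
\end{proof}

\begin{lemma}\label{indep}
This surjection is an isomorphism, and the image of $\ker b$ corresponds to $\Z\eta$.
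\end{lemma}

\begin{proof}
For a word $w$, let $\mu_w\in E^1$ be its multidegree, and put
$$\rho(w)=\prod_{a>a'}(1+N_{aa'}e_ae_{a'}),$$
where $N_{aa'}$ counts the pairs of positions at which $x_a$ precedes $x_{a'}$. Interchanging adjacent subwords gives
$$\rho(\cdots uv\cdots)=(1+\mu_u\mu_v)\,\rho(\cdots vu\cdots).$$
In multidegree $\bi$ it follows that $\rho$ is invariant under rotation modulo $\mu$. Define $\psi:(A\otimes V)[\bi]\to E^{\od}/\mu E^{\ev}$ by $\psi(u\otimes x_a)=\rho(ux_a)e_a$. Then $\psi(u\nabla v)=\rho(uv)\mu_v$ for words $u,v$. Hence $\psi(\nabla u)=0$, and
$$\psi([u,v]\nabla w)=\rho(vuw)\mu_u\mu_v\mu_w=\rho(vuw)\mu_u\mu_v\mu=0 .$$
So $\psi$ is defined on $D[\bi]$. It sends the lift of $c_J$ to $e_J$, because all inversions which occur involve an index from $J$. This proves the first claim.

Next, $\psi(u^{s-1}\nabla u)=\rho(u^s)\mu/s$. For the word $u^s$ we have $N_{aa'}\equiv\binom s2i_ai_{a'}/s^2$ modulo $s$. So this class depends only on $s$, and we may take $u=v^{g/s}$ with $\mu_v=\nu$. Then $u^{s-1}\nabla u=\frac gs\,v^{g-1}\nabla v$, which maps to $\frac gs\eta$.
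\end{proof}

\begin{proof}[Proof of Theorem \ref{B2}]
The lemmas give the presentation. The group $E^{\od}/\mu E^{\ev}$ has rank $2^{n-2}$, and its torsion is $H^{\od}\cong(\Z/g)^{2^{n-2}}$. The class $\eta$ lies in $H^{\od}$ and projects to a generator of $H^1$.
\end{proof}

\section{The torsion of $B_{n,m}$ for general $m$}

\subsection{The Main Theorem about $B_{n,m}$}
For a prime $p$, let $\tor_p$ denote the $p$-primary torsion subgroup.

\begin{theorem}\label{main}
Let $m\ge3$, and let $p>m$ be a prime.
\begin{enumerate}
\item[(i)] If $m$ is even, then $\tor_pB_{n,m}=0$.
\item[(ii)] If $m$ is odd, then
$$\tor_pB_{n,m}[\bi]\cong\tor_p\bigoplus_{q\ge3\text{ odd}}\bigl(\Z/\gcd(g,q)\bigr)^{\binom{n-1}{q+m-4}}.$$
\item[(iii)] In both cases, $\tor_p(A/L_{m+1})[\bi]\cong\tor_p(\Z/g)^{2^{n-2}-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $m\ge3$, and let $K$ be a field of characteristic $p>m$. Then $\dim B_m(A_n(K))[\bi]=\dim B_m(A_n(\C))[\bi]$ for all $n$ and $\bi$.
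\end{corollary}

\begin{proof}
The formation of $A/L_m$ commutes with extension of scalars. By (iii) and Theorem \ref{B2}, the groups $(A/L_m)[\bi]$ and $(A/L_{m+1})[\bi]$ have isomorphic $p$-torsion.
\end{proof}

\begin{remark}
For $p>m\ge3$, the group $B_{n,m}[\bi]$ therefore has $p$-torsion exactly when $m$ is odd, $p\mid g$ and $n\ge p+m-3$. The first example is $\Z/5\subset B_{5,3}[5,5,5,5,5]$. The divisibility conjecture of \cite{BEJKL} holds at all primes $p>m$. The example of \cite{Kr} shows that some restriction on $p$ is necessary.
\end{remark}

The proof occupies the rest of the paper.

\subsection{Some more notations}
From now on $p\ge5$ is fixed, and all modules are over $\kk=\Z_{(p)}$. We use the theorem of Bapat and Jordan (\cite{BJ}; see \cite[Section 3]{AE} for rings containing $1/6$):
\begin{equation}\label{BJ}
[M_s,L_t]\subset L_{s+t},\qquad M_sM_t\subset M_{s+t-1}\qquad\text{for odd }s.
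\end{equation}

For a free supermodule $W$, let $\fL(W)$ be the free Lie superalgebra and $P(W)=S(\fL(W))$ the free Poisson superalgebra. Let $P_r(W)$ be the part with $r$ brackets. Let $F^r\subset T(W)$ be spanned by the products of Lie monomials with at least $r$ brackets in total. Since $1/6\in\kk$, the module $\fL(W)$ is free, and $\gr_FT(W)=P(W)$ by the Poincar\'e--Birkhoff--Witt theorem (see \cite[Chapter 8]{N}). We put $P=P(V)$, $\mathsf M_m=\gr M_m$ and $\mathsf L_m=\gr L_m$. Note that $M_m\subset F^{m-1}$.

Our modules are polynomial functors of $V$. For such a functor $Y$ and a set $I$ of variables, $Y(I)$ is the part which is multilinear in $I$. When $|I|=\sum i_a$, let $\widehat Y$ be the coinvariants of $S_{i_1}\times\dots\times S_{i_n}$ in $Y(I)$. This construction is right exact. Identifying variables gives a map $\widehat Y\to Y[\bi]$. It is always bijective over $\mathbb Q$. It is bijective for $A$, $P$ and $\Omega$, and surjective for $L_m$, $M_m$ and $F^r$.

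\subsection{Elements which are linear in one variable}

\begin{lemma}\label{dec}
Divide a basis of $W$ into two sets $\mathcal A,\mathcal B$. Every element of $T(W)$ of degree one in $\mathcal A$ can be written uniquely as
$$\sum_{u\in\mathcal A}uf_u+\sum_{w\in\mathcal B}[w,f_w].$$
The same holds in $P(W)$. In particular, the decomposition is compatible with $F$.
\end{lemma}

\begin{proof}
In $T(W)$, existence follows by rotating words. In $P(W)$, our element is a sum of terms $f\ad_{w_1}\cdots\ad_{w_s}u$, and we move the operators $\ad_w$ onto $f$ by the Leibniz rule. In both cases we get a surjection between free modules which have the same rank in each degree.
\end{proof}

We call the $f_u$ and $f_w$ the \emph{components}. If $f\in A$ is linear in a variable $z$, we write
\begin{equation}\label{fdec}
f=zf_0+\sum_{x\ne z}[x,f_x],
\end{equation}
and similarly in $P$. Here $f_0$ is the coefficient of $\otimes z$ in $\nabla f$. So $\nabla$ preserves $F$, and we get maps $\nabla:P_r\to P_r\otimes V$ and $b:P_r\otimes V\to P_{r+1}$.

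\begin{lemma}\label{LM}
Let $k\ge1$. Then $L_{2k+2}=b(M_{2k+1}\otimes V)$. In the multilinear part, for $z\in I$,
$$L_{2k+2}=\bigoplus_{x\ne z}[x,M_{2k+1}],\qquad M_{2k+1}=zM_{2k+1}\oplus L_{2k+1}.$$
\end{lemma}

\begin{proof}
By the Jacobi identity, the entry of a long commutator which contains $z$ can be moved to the innermost place. The claims about $L_{2k+2}$ now follow from $[\ell,u]=b(\ell\nabla u)$ and \eqref{BJ}.

The ideal $M_{2k+1}$ is spanned by the products $u\ell$, where $u$ is a word and $\ell$ is a commutator of $2k+1$ words. If $u=u'zu''$, then $u\ell\equiv zu''\ell u'$ modulo $L_{2k+2}$. Otherwise we may assume that $\ell=\ad_{v_1}\cdots\ad_{v_{2k}}w$ with $z$ in $w$. For four independent variables, the element
$$u[v,[v',w]]-[v',[v,u]]w=[v,u[v',w]]-[v',[v,u]w]$$
lies in $L_3$ by Theorem \ref{B2}. So it is a combination of brackets $[y_1,[y_2,y_3y_4]]$ in these variables. If we substitute $u\in L_s$ and $w\in L_t$ with $s,t$ odd, it lands in $L_{s+t+1}$ by \eqref{BJ}. Thus, modulo $L_{2k+1}$, we can move the operators $\ad_{v_a}$ from $w$ to $u$ two at a time. This reduces us to the first case.
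\end{proof}

In particular, $\nabla M_{2k+1}\subset M_{2k+1}\otimes V$, and $L_{2k+1}(I)=L_2(I)\cap M_{2k+1}$.

\section{The structure of $A/M_{2k+1}$}

\subsection{The statement}
Let $W=V\oplus dV$, with $dV$ odd. Put $\Pi=P(W)$ and $\Pi_l=P_l(W)$, so that $\Pi_0=\Omega$. The even part of $T(W)$ carries the associative Fedosov product $u*v=uv+\frac12du\,dv$. Let $\phi$ be the homomorphism from $A$ to this algebra which is the identity on $V$. In terms of supercommutators,
$$[u,v]_*=[u,v]+du\,dv-\tfrac12[du,dv].$$
If $u\in F^l$, then $[u,v]_*\in F^l$ and $d[u,v]_*\in F^{l+1}$, so $[[u,v]_*,w]_*\in F^{l+1}$. Therefore $\phi(M_{2l+1})\subset F^l$, and we get a map $\tilde\sigma_l:M_{2l+1}\to\Pi_l$.

Now filter $T(W)$ by the number of brackets plus half the form degree. The associated graded map of $\phi$ is a homomorphism of commutative algebras $\varphi:P\to\Pi$ with
$$\varphi\{f,f'\}=\{\varphi f,\varphi f'\}+d\varphi f\,d\varphi f'.$$
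Let $\Phi^l=\varphi^{-1}(\Pi_{\ge l})$ and $\Phi^l_r=\Phi^l\cap P_r$. Let $\sigma_l:\Phi^l\to\Pi_l$ be the leading term of $\varphi$. It sends $\Phi^l_r$ to forms of degree $2r-2l$. We have $\mathsf M_{2l+1}\subset\Phi^l$. In the notation \eqref{fdec},
\begin{equation}\label{dphi}
d\varphi f=dz\,\varphi f_0+z\,d\varphi f_0+\sum_{x\neq z}\bigl(\{dx,\varphi f_x\}+\{x,d\varphi f_x\}\bigr),
\end{equation}
and likewise for $\phi$. By Lemma \ref{dec}, $d\varphi f\in\Pi_{\ge l}$ if and only if $f_0\in\Phi^l$ and all $f_x\in\Phi^{l-1}$.

To describe the image of $\sigma_l$, adjoin an even variable $\beta$ with $d\beta=0$. Let $\delta$ be the odd Poisson derivation of $P(W\oplus\kk\beta)$ which sends $x$ to $\beta\,dx$ and kills $dx$ and $\beta$. Put $\partial=\delta-\beta d$. Then $\partial^2=0$ and $\partial d=-d\partial$. Let
$$C=\Omega\otimes S\bigl(\fL_{\ge2}(W\oplus\kk\beta)\bigr).$$
By Lazard elimination, this is the free Poisson superalgebra on the elements $\ad_\beta^sx$ and $\ad_\beta^sdx$, $s\ge0$. When we apply $\delta$ to a Lie monomial $\ell$, the terms with a separate factor $\beta$ add up to $\beta\,d\ell$. So $\partial$ preserves $C$.

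We make $C$ a complex, with cohomological degree $c$ equal to the degree in $\beta$. It is the sum of the subcomplexes $C_{l,j}$, where $l$ is the number of brackets and $j$ is the form degree minus $c$. Put
$$G_{l,j}=H^0(C_{l,j})\subset\Pi_l,\qquad Z_{l,j}=G_{l,j}\cap\ker d .$$
The sum $G_l=\bigoplus_jG_{l,j}$ is a saturated $\Omega$-submodule of $\Pi_l$ which is stable under $d$. We have $G_0=\Omega$.

\begin{theorem}\label{ideal}
Let $0\le l<p/2$.
\begin{enumerate}
\item[(i)] For $r\ge2l+1$ we have $\sigma_l(\Phi^l_r)=G_{l,2r-2l}$. If $l\ge1$, then also $\sigma_lb(\Phi^l_{r-1}\otimes V)=Z_{l,2r-2l}$.
\item[(ii)] For $k=l+1$ we have $\mathsf M_{2k+1}=\bigoplus_{r\ge2k}\Phi^k_r$.
\end{enumerate}
\end{theorem}

We need four lemmas.

\subsection{The modules $G_l$}

\begin{lemma}
The images of $\sigma_l$ and $\tilde\sigma_l$ lie in $G_l$.
\end{lemma}

\begin{proof}
On $T(W\oplus\kk\beta)$ consider the odd derivations $\delta:x\mapsto\frac12(\beta\,dx+dx\,\beta)$ and $\kappa:dx\mapsto[\beta,x]$, each zero on the other generators. We claim that
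$$(\delta+\kappa)u=\tfrac12(\beta\,du+du\,\beta)\qquad\text{for }u\in\phi(A).$$
This holds on $V$. The supercommutator of $\delta+\kappa$ with $d$ is $\ad_\beta$, so the claim for $u$ implies $(\delta+\kappa)du=[\beta,u]$. If the claim holds for $u$ and $v$, then
\begin{align*}
2(\delta+\kappa)(u*v)&=(\beta\,du+du\,\beta)v+u(\beta\,dv+dv\,\beta)+[\beta,u]dv-du[\beta,v]\\
&=\beta\,d(uv)+d(uv)\,\beta,
\end{align*}
as required. Passing to associated graded objects, we get $\partial\varphi f=-\kappa\varphi f$. Since $\kappa$ adds a bracket, the leading terms of $\phi f$ and of $\varphi f$ are killed by $\partial$.
\end{proof}

Let $\Lambda\subset\Omega$ be the exterior algebra on $dV$. Consider the complex of free $\Lambda$-modules
$$\mathcal X=[\Lambda\otimes W\to\Lambda\beta],\qquad 1\otimes x\mapsto dx\cdot\beta,\quad1\otimes dx\mapsto0 .$$
We have $H^1(\mathcal X)=\kk\beta$. Put $\mathcal K=H^0(\mathcal X)$. The Koszul resolution of $\kk$ over $\Lambda$ shows that $\mathcal K$ has a linear free resolution $\mathcal R$. Its generators are the odd elements $1\otimes dx$ and $s_{xy}=dx\otimes y+dy\otimes x$. Its relations are $dx\,s_{yz}+dy\,s_{zx}+dz\,s_{xy}=0$.

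Let $\bar P_{l,N}$ be the part of the functor $S(\fL_{\ge2})$ with $l$ brackets and $N$ letters. It is zero unless $N\le2l$. We evaluate it on $\mathcal X$ and $\mathcal K$ using tensor products over $\Lambda$.

\begin{lemma}\label{reg}
Let $1\le l<p/2$.
\begin{enumerate}
\item[(a)] $H^c(C_{l,j})=0$ if $c\ge1$ and $c+j\ge2l$.
\item[(b)] For $j\ge2l+1$, the functor $G_{l,j}$ has a filtration whose quotients are the degree $j$ parts of the $S(V)\otimes\bar P_{l,N}(\mathcal K)$. In particular, $\widehat G_{l,j}=G_{l,j}[\bi]$.
\item[(c)] For $j\ge2l+1$ we have $G_{l,j}=dV\cdot G_{l,j-1}$. For such $j$, if $h_x\in G_{l,j}$ and $\sum dx\,h_x=0$, then $h_x=\sum_ydy\,h_{xy}$ with $h_{xy}=h_{yx}\in G_{l,j-1}$.
\item[(d)] $Z_{l,j+1}=dG_{l,j}$ for $j\ge2l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $C_l$ by $N$. On a Lie monomial, the terms of $\partial$ which preserve $N$ replace one letter $x$ by $\beta$ and multiply by $dx$. The other terms split the monomial in two and increase $N$. So the quotients of the filtration are the complexes $S(V)\otimes\bar P_{l,N}(\mathcal X)$. Since $N<p$, the functor $\bar P_{l,N}$ is a direct summand of a sum of $N$-th tensor powers.

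Call $c+j$ the height, and place $\mathcal R$ in degrees $c\le0$. The free generators of $\mathcal R$ and $\mathcal X$ have height at most $1$. The cone of $\mathcal R\to\mathcal X$ is quasi-isomorphic to $\kk\beta$, of height $0$. Changing one factor at a time, we see that the cone of $\mathcal R^{\otimes N}\to\mathcal X^{\otimes N}$ has cohomology only in heights less than $N$. Hence $H^c(\mathcal X^{\otimes N})_j=0$ if $c\ge1$ and $c+j\ge N$. Also $\mathcal K^{\otimes N}\to H^0(\mathcal X^{\otimes N})$ is bijective for $j\ge N+1$. This gives (a) and the filtration in (b). The quotients in (b) are cokernels of maps between sums of tensor powers of $V$, which gives the last claim of (b).

By (a), the cone of $G_l\to C_l$ has cohomology only in heights less than $2l$. The complex $C_l$ is $\Lambda$-free on generators of height at most $2l$. Tensoring with the Koszul resolution of $\kk$, we get $\mathrm{Tor}^\Lambda_s(G_l,\kk)_j=0$ for $j>2l+s$. The cases $s=0,1$ are (c).

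The $V$-degrees in $\bar P_{l,N}(W\oplus\kk\beta)$ lie between $1$ and $p-1$, so the Euler homotopy contracts $d$ on this factor. Thus $d$ is exact on $C_l$. Putting $C'_j=C_{l,j}\cap\ker d$, we have exact sequences $0\to C'_j\to C_{l,j}\to C'_{j+1}\to0$. For $j\ge2l$, part (a) gives injections
$$Z_{l,j+1}/dG_{l,j}\hookrightarrow H^1(C'_j)\hookrightarrow H^2(C'_{j-1})\hookrightarrow H^3(C'_{j-2})\hookrightarrow\cdots .$$
These groups are eventually zero, since $c\le l$ in $C_l$. This proves (d).
\end{proof}

Write $\mathcal H_s(Y)=H_s(S_I,Y(I)\otimes\mathrm{sgn})$.

\begin{lemma}\label{sign}
If $1\le l<p/2$ and $j\ge2l+1$, then $\mathcal H_0(G_{l,j})=\mathcal H_1(G_{l,j})=0$.
\end{lemma}

\begin{proof}
It is enough to treat $S(V)\otimes\bar P_{l,N}(\mathcal K)$. Its multilinear part is a quotient of the signed permutation module spanned by the products of a monomial of $\Omega$ with formal iterated brackets in the symbols $dx$ and $s_{xy}$. Here we impose only skew-symmetry and commutativity in the super sense.

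Call $\{x,y\}$ a symmetric pair of such a product if it contains $s_{xy}$ or $\{dx,dy\}$. Every product has a symmetric pair, and these pairs are disjoint. Their transpositions fix the product, and generate a normal $2$-subgroup of the stabilizer of its line. This subgroup acts nontrivially on $\mathrm{sgn}$. By Shapiro's lemma, all $\mathcal H_s$ of the permutation module vanish.

The kernel is spanned by instances of the relations of $\mathcal K$ and of the Jacobi identity. A relation of $\mathcal K$ is symmetric in its three variables. A Jacobi relation either contains a symmetric pair inside one of its three arguments, or has arguments $dx,dy,dz$ and is symmetric in them. So the kernel is spanned by elements fixed by transpositions, and its $\mathcal H_0$ is zero. The lemma follows.
\end{proof}

\begin{lemma}\label{closed}
Let $j$ be even, $\zeta\in Z_{l,j+1}(I)$ and $z\in I$. Then
$$\zeta=d\Bigl(zh_0+\sum_{x\ne z}\{x,h_x\}\Bigr),$$
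where $h_0\in G_{l,j}$, $h_x\in G_{l-1,j}$ and $\sum dx\,dh_x=0$.
\end{lemma}

\begin{proof}
Let $h_0$ and $h_x$ be the components of $\zeta$ at $dz$ and $dx$. The equation $d\zeta=0$ says that the components at $z$ and $x$ are $dh_0$ and $dh_x$. This gives the formula. Put $\xi=\sum dx\,dh_x$. We have
$$\partial\{x,h\}=\{x,\partial h\}+dx\{\beta,h\}-\{\beta,x\}dh,$$
so the equation $\partial\zeta=0$ becomes
$$d\Bigl(z\,\partial h_0+\sum\{x,\partial h_x\}\Bigr)=\{\beta,\xi\}.$$
Apply Lemma \ref{dec} to the free Poisson superalgebra $C$. For a basis element $w$ of $W$, the component of the right side at $\ad_\beta w$ is the component of $\xi$ at $w$. The left side has no such component. So $\xi=0$, and then $\partial h_0=\partial h_x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ideal}}
Let $l=0$. The Lie monomials of length at least $3$ and the elements $\{x,y\}\{z,w\}+\{x,z\}\{y,w\}$ lie in $\mathsf M_3$. Modulo the ideal which they generate, $P$ is spanned by elements which $\sigma_0$ sends to a basis of $\Omega^{\ev}$. This proves the theorem for $l=0$, as in \cite{FS}. It also shows that $\mathcal H_0(\Phi^1)=0$. Indeed, a left-normed generator of the first kind is killed by $1+\tau+\tau^2$ for a $3$-cycle $\tau$, and a generator of the second kind is fixed by a transposition.

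Now let $l\ge1$. We first treat the multilinear parts, by induction on $l$ and then on $|I|$.

\medskip
\emph{Part} (i). Let $\zeta$ be as in Lemma \ref{closed}, with $j\ge2l$. By induction $h_x=\sigma_{l-1}f_x$. Since $\sum dx\,dh_x=0$, the element $f=\sum\{x,f_x\}$ lies in $\Phi^l$. By \eqref{dphi},
\begin{equation}\label{zeta}
\zeta=d(zh_0)+d\sigma_lf .
\end{equation}

Now let $j=2r-2l\ge2l+2$, and let $T$ be the quotient of $Z_{l,j}(I)$ by the elements $\sigma_l\{x,f\}=dx\,d\sigma_lf$, $f\in\Phi^l$. By Lemma \ref{reg}(c),(d), $T$ is the sum of the images $T_x$ of $dx\,Z_{l,j-1}$. By \eqref{zeta}, for each $z\ne x$, the module $T_x$ is the image of
$$\theta_{x,z}(h)=dx\,d(zh),\qquad h\in G_{l,j-2}(I\setminus\{x,z\}).$$
The sum $\theta_{x,z}(h)+\theta_{z,x}(h)=d(xz)\,dh$ is obtained from $dw\,dh$ by the substitution $w\mapsto xz$. This substitution commutes with $\varphi$, and $\{xz,f\}=\{x,zf\}+\{z,xf\}$. So the sum is zero in $T$, by induction on $|I|$. Hence $T_x=T_z=T$, and every transposition acts on $T$ by $-1$. But $T$ is a quotient of $G_{l,j-1}(I)$, so $T=0$ by Lemma \ref{sign}.

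Finally, let $h\in G_{l,j}(I)$. Applying \eqref{zeta} to $dh$, we get $h-zh_0-\sigma_lf\in Z_{l,j}$. By induction on $|I|$, the element $h_0$ lies in the image of $\sigma_l$. Hence so does $h$.

\medskip
\emph{Part} (ii). Let $r\ge2k$, and let $T$ now be the quotient of $\Phi^k_r(I)$ by its intersection with $\mathsf M_{2k+1}$. Let $f\in\Phi^k_r(I)$. By \eqref{dphi} and induction on $|I|$, we have $f=\sum\{x,f_x\}$ in $T$, with $f_x\in\Phi^l_{r-1}$ and $f_z=0$. The elements $h_x=\sigma_lf_x$ lie in $G_{l,j}$, where $j=2r-2k\ge2l+2$, and they satisfy $\sum dx\,dh_x=0$.

By Lemma \ref{reg}(c),(d), we have $\sum dx\,h_x=d\sum dx\,h'_x$ with $h'_x\in G_{l,j-1}$. Apply Lemma \ref{reg}(c) to the relation $\sum dx(h_x+dh'_x)=0$, and then apply $d$. We get
$$dh_x=\sum_ydy\,\zeta_{xy},\qquad\zeta_{xy}=\zeta_{yx}\in Z_{l,j}.$$
By (i), the induction on $l$ and \eqref{BJ}, every element of $Z_{l,j}$ is the image under $\sigma_l$ of an element of $\mathsf L_{2k}$. We use this for $\zeta_{xy}$ and for $h_x-\sum y\,\zeta_{xy}$. It follows that
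$$f_x=\sum_yy\,u_{xy}+u_x+f'_x,\qquad u_{xy}=u_{yx},\ u_x\in\mathsf L_{2k},\quad f'_x\in\Phi^k_{r-1}.$$
The elements $\{x,u_x\}$ and $\{x,yu_{xy}\}+\{y,xu_{xy}\}=\{xy,u_{xy}\}$ lie in $\mathsf L_{2k+1}$. So $T$ is the sum of the images $T_x$ of $\{x,\Phi^k_{r-1}\}$. If $r>2k$, these are zero by induction on $|I|$.

Let $r=2k$, and take $f'\in\Phi^k_{2k-1}(I\setminus\{x\})$ and $z\ne x$. By \eqref{dphi}, we have $f'=zv+\sum\{y,v_y\}$ with $v\in\Phi^k_{2k-1}$ and $v_y\in\Phi^l_{2l}\subset\mathsf M_{2k-1}$. By \eqref{BJ}, $\{x,\{y,v_y\}\}\in\mathsf L_{2k+1}$. So $T_x$ is the image of $\theta_{x,z}(v)=\{x,zv\}$. Again
$$\theta_{x,z}(v)+\theta_{z,x}(v)=z\{x,v\}+x\{z,v\}$$
is zero in $T$ by induction on $|I|$. As in (i), $S_I$ acts on $T$ by the sign, so $T$ is a quotient of $\mathcal H_0(\Phi^k_r)$. By (i), we have $\Phi^s_r/\Phi^{s+1}_r=G_{s,2r-2s}$ for $s\le l$. Lemma \ref{sign} now gives injections
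$$\mathcal H_0(\Phi^k_r)\hookrightarrow\dots\hookrightarrow\mathcal H_0(\Phi^1_r)=0.$$
Thus $T=0$.

\medskip
\emph{Arbitrary multidegrees.} Part (i) follows from the multilinear case and Lemma \ref{reg}(b),(d). The module $\widehat{P_r/\Phi^k_r}$ is built from the modules $\widehat G_{s,2r-2s}=G_{s,2r-2s}[\bi]$, so it injects into $\Pi/\Pi_{\ge k}$. Hence $\Phi^k_r[\bi]$ is the image of $\Phi^k_r(I)$, which gives (ii). \qed

\medskip
Put $Q_k=A/M_{2k+1}$ and $U_{k,r}=\gr_rQ_k$.

\begin{corollary}\label{Q}
Let $1\le k<p/2$. If $r<2k$, then $U_{k,r}=P_r$. If $r\ge2k$, then $U_{k,r}$ is a saturated submodule of $\Pi/\Pi_{\ge k}$, filtered with quotients $G_{l,2r-2l}$, $l<k$. Moreover, $\tilde\sigma_{k-1}$ gives an isomorphism
$$(M_{2k-1}\cap F^{2k})/M_{2k+1}\to\bigoplus_{r\ge2k}G_{k-1,2r-2k+2},$$
and $\nabla$ is homogeneous for the resulting grading.
\end{corollary}

\begin{proof}
The first two claims follow from the theorem, since $G_l$ is saturated in $\Pi_l$. The associated graded map of $\tilde\sigma_{k-1}$ is $\sigma_{k-1}$, which gives the isomorphism. Homogeneity can be checked on multilinear elements, where it follows from \eqref{dphi} for $\phi$.
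\end{proof}

\section{The Pfaffian classes}

Throughout this section $1\le k<p/2$.

\subsection{The maps $\pi$ and $\pi_k$}
Let $\Pf_J$ be the Pfaffian of the matrix $(\{x_a,x_{a'}\})_{a,a'\in J}$. For $f\in S(V)$ put
$$\pi(f\,dx_J)=\begin{cases}f\Pf_J,&|J|\text{ even},\\ \sum_{a\in J}\pm f\Pf_{J\setminus a}\otimes x_a,&|J|\text{ odd},\end{cases}$$
where the sign is given by $dx_J=\pm dx_{J\setminus a}dx_a$.

\begin{lemma}\label{X}
The map $\pi$ is a morphism from the De Rham complex $\Omega$ to the complex
$$P_0\xrightarrow{\nabla}P_0\otimes V\xrightarrow{b}P_1\xrightarrow{\nabla}P_1\otimes V\xrightarrow{b}\cdots .$$
It is an isomorphism on cohomology in degrees at most $2p-1$.
\end{lemma}

\begin{proof}
Let $\Omega_P$ be the De Rham complex of the polynomial algebra $P=S(\fL(V))$. Let $\iota$ be contraction with the Poisson bivector. Its divided powers are integral, being given by Pfaffians. The operator $[\iota,d]$ is the Chevalley--Eilenberg differential of $\fL(V)$ with coefficients in $P$ \cite{Br}, and $e^\iota de^{-\iota}=d+[\iota,d]$ (see \cite{DSV}).

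Since $\fL(V)$ is a free Lie algebra, $[\iota,d]$ has no homology in form degrees at least $2$, and $\Omega_P^1/[\iota,d]\Omega_P^2=P\otimes V$. So $(\Omega_P,d+[\iota,d])$ projects quasi-isomorphically onto $P\oplus(P\otimes V)$. The induced differentials are $b$ and $\nabla$, as one checks on multilinear elements using \eqref{fdec}. The map $\pi$ is $e^\iota$ followed by this projection.

A form of degree $s$ with $r$ brackets contributes to degree $s+2r$. For $0<r<p$, the part of $(\Omega_P,d)$ with $r$ brackets is contracted by the Euler homotopy. The part with $r=0$ is $\Omega$.
\end{proof}

For a skew-symmetric matrix $B$ and odd elements $\epsilon_a$ we have
\begin{equation}\label{Pf}
\Pf_J(B_{aa'}+\epsilon_a\epsilon_{a'})=\sum_{J'\subset J,\ |J'|\text{ even}}\pm(|J'|-1)!!\,\epsilon_{J'}\Pf_{J\setminus J'}(B).
\end{equation}
On $\Omega^{2r}$ and $\Omega^{2r+1}$ put
$$\pi_k=\frac{\pi}{(2r-2k+1)!!},$$
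where the double factorial of a negative number is $1$. This map takes values in $U_{k,r}$ and $U_{k,r}\otimes V$, respectively. Indeed, for $r<2k$ the denominator is a unit. For $r\ge2k$, formula \eqref{Pf} shows that the denominator divides $\varphi(\Pf_J)$ modulo $\Pi_{\ge k}$ when $|J|=2r$, and $U_{k,r}$ is saturated.

\subsection{The maps $\rho_k$ and $\psi_k$}
We extend the construction of Lemma \ref{indep}. Adjoin to $E^{\ev}$ commuting variables $t_{aa'}=-t_{a'a}$, and put $R_k=E^{\ev}[t]/(t)^k$. Give weight $1$ to $t_{aa'}$ and to $e_ae_{a'}$. Consider the quantum polynomial algebra over $R_k$ with relations
$$x_ax_{a'}=\exp(t_{aa'})(1+e_ae_{a'})\,x_{a'}x_a .$$
The image of $f\in A[\bi]$ in it has the form $\rho_k(f)x^{\bi}$. Let $\psi_k(u\otimes x_a)\in R_k^n$ be the vector with $\rho_k(ux_a)$ in place $a$ and zeros elsewhere.

\begin{lemma}\label{detect}
\begin{enumerate}
\item[(a)] The maps $\rho_k$ and $\psi_k$ factor through $Q_k$ and $Q_k\otimes V$. They send $F^r$ to weights at least $r$, and so induce maps on $U_{k,r}$ and $U_{k,r}\otimes V$.
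\item[(b)] Modulo $g$, the map $\rho_k$ kills $L_2$, the map $\psi_k$ kills $\nabla A$, and $\psi_k(\ker b)$ is generated by $(\nu_1,\dots,\nu_n)$.
\item[(c)] The maps $\rho_k\pi_k$ and $\psi_k\pi_k$ are split injections. In particular, they send a closed form to zero modulo $g$ if and only if it is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For words $u,v$, the image of $[u,v]$ is the image of $vu$ times an element of the ideal $(t)+(\mu_u\mu_v)$. So a commutator increases the weight. Since $\mu_u\mu_v(\mu_u+\mu_v)=0$, two consecutive commutators produce a factor in $(t)$. Hence $L_{2k+1}$ maps to zero.

(b) Rotating a word of multidegree $\bi$ changes its numbers $N_{aa'}$ by multiples of $g$. So $\rho_k$ is invariant under rotation modulo $g$, and $\psi_k(u^{s-1}\nabla u)\equiv\rho_k(u^s)\,\bi/s$. Since $p$ is odd, the numbers $N_{aa'}$ of $u^s$ lie in $s\kk$. Thus $\rho_k(u^s)\equiv1$ modulo $s$, and $\psi_k(u^{s-1}\nabla u)\equiv\bi/s$ modulo $g$.

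(c) For $|J|=2r$ we have $\rho_k\pi(e_J)=\Pf_J(t_{aa'}+e_ae_{a'})$. By \eqref{Pf}, the terms of $\rho_k\pi_k(e_J)$ of degree $\min(r,k-1)$ in $t$ have coefficients $\pm1$, and each of them determines $J$. The odd case is the same.
\end{proof}

\subsection{There are no other classes}

\begin{proposition}\label{all}
\begin{enumerate}
\item[(a)] The torsion of $(U_{k,r}\otimes V)/\nabla U_{k,r}$ consists of the classes of $\pi_k\alpha$, where $\alpha$ is a closed $(2r+1)$-form.
\item[(b)] Let $k\ge2$ and $u\in U_{k,r}[\bi]$. If $\nabla u=0$ and $\rho_k(u)\equiv0$ modulo $g$, then $u$ lies in the image of $b(P_{r-1}\otimes V)$.
\end{enumerate}
\end{proposition}

For the proof we work with strict polynomial functors over $\kk$ of a fixed positive degree. Let $T'(V)$ be the part of $T(V\oplus\kk z)$ which is linear in $z$. Call $T$ \emph{negligible} if $T'=0$. A negligible functor is torsion. Say that $Y$ has \emph{depth} at least $s$ if $\Ext^c(T,Y)=0$ for all $c<s$ and all negligible $T$. Thus torsion-free functors have depth at least $1$.

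\begin{lemma}\label{depth}
Direct summands of functors $V\otimes Y$ have infinite depth. So do $G_{l,j}$ and $Z_{l,j}$, for $1\le l<p/2$ and $j\ge2l+1$. For $s\ge1$, the functor $\Omega^s$ has depth at least $p$.
\end{lemma}

\begin{proof}
The exact functors $T\mapsto T'$ and $Y\mapsto V\otimes Y$ are adjoint, so $\Ext^*(T,V\otimes Y)=\Ext^*(T',Y)=0$. This is the argument of Pirashvili's vanishing lemma; see \cite[Section 2]{FrS}.

The terms of $C_{l,j}$ are summands of this kind, because $\bar P_{l,N}(W\oplus\kk\beta)$ has $V$-degrees between $1$ and $p-1$. By Lemma \ref{reg}, $C_{l,j}$ is a finite right resolution of $G_{l,j}$, and $G_{l,j}\to G_{l,j+1}\to\cdots$ is a finite right resolution of $Z_{l,j}$.

Finally, tensor the exact Koszul complex
$$0\to\Lambda^sV\to\Lambda^{s-1}V\otimes S^1V\to\Lambda^{s-2}V\otimes S^2V\to\cdots$$
with $S(V)$. The $p-1$ terms which follow $\Omega^s$ have infinite depth, and all cokernels are torsion-free.
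\end{proof}

\begin{proof}[Proof of Proposition \ref{all}]
The classes of the $\pi_k\alpha$ are torsion, because a multiple of $\alpha$ is exact. For $r<2k$ the proposition follows from Lemmas \ref{X} and \ref{detect}.

Let $r\ge2k$. For $1\le l\le k$ put $U_l=U_{l,r-k+l}$. Let $\bar U_l$ be its quotient by the submodule $Z_{l-1}$ of its last piece $G_{l-1}$. Let $\mathcal S$ be the saturation of $\nabla U_k$ in $U_k\otimes V$. Consider the complexes, in degrees $0,\dots,2k-1$,
\begin{align*}
\mathcal U&:\quad\bar U_1\xrightarrow{\nabla}U_1\otimes V\xrightarrow{b}\bar U_2\xrightarrow{\nabla}\cdots\xrightarrow{b}\bar U_k\xrightarrow{\nabla}\mathcal S,\\
\mathcal D&:\quad\Omega^{2r-2k+2}/\Omega^{2r-2k+2}_{\mathrm{closed}}\to\Omega^{2r-2k+3}\to\cdots\to\Omega^{2r}\to\Omega^{2r+1}_{\mathrm{closed}} .
\end{align*}
The maps $b$ are well defined since $\sigma_l\{x,f\}=dx\,d\sigma_lf$ is closed. The maps $\nabla$ are well defined by \eqref{dphi}; their targets are torsion-free, so it is enough to check this on multilinear elements.

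The maps $\pi_l$ on these terms all have the denominator $(2r-2k+1)!!$. So they form a morphism $\mathcal D\to\mathcal U$, which is the identity in degree $0$. In positive degrees it is injective. In odd degrees this follows from Lemma \ref{detect}(c). In even degrees it follows from \eqref{Pf}, by projecting $\bar U_l$ to $\Pi_0$.

We claim that both complexes are exact in multidegrees which are linear in some variable $z$. For $\mathcal D$ this follows from \eqref{dR}. Suppose that $f$ represents an element of $\bar U_l$ with $\nabla f=0$. Then $f_0\in\Phi^l$, so $f$ is congruent to $\sum\{x,f_x\}$. This lies in the image of $b$, and it is zero if $l=1$. Next, subtracting an element of $\nabla U_l$, we can bring any element of $U_l\otimes V$ to the form $\sum_{x\ne z}f_x\otimes x$. If $b$ kills it, then all $f_x\in\Phi^l$ by \eqref{dphi}. If $l=k$ and it lies in $\mathcal S$, then a nonzero multiple of it is $\nabla f=\nabla(zf_0)$ with $f_0\in\Phi^k$, so it is zero. This proves the claim.

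Thus $\mathcal N=\mathcal U/\mathcal D$ has negligible cohomology. We have $\mathcal N^0=0$. By Corollary \ref{Q} and Lemma \ref{depth}, the terms $\mathcal N^s$ with $1\le s\le2k-2$ have depth at least $p-1$. The last term is torsion-free by Lemma \ref{detect}(c).

We now argue as in the acyclicity lemma of Peskine and Szpiro \cite{PS}. Suppose that $T=H^c(\mathcal N)$ is the first nonzero cohomology. Then $\Ext^c(T,\mathcal N)=\mathrm{Hom}(T,T)\ne0$. So $\Ext^{c-s}(T,\mathcal N^s)\ne0$ for some $s$ with $1\le s\le c$. Since $c-s\le2k-2<p-1$, this is impossible. Hence $\mathcal D\to\mathcal U$ is a quasi-isomorphism.

In degree $2k-1$ this is (a). For (b), note that $Z_{k-1}\subset U_k$ lies in the image of $b$, by Theorem \ref{ideal}(i). So in degree $2k-2$ we get $u\equiv\pi_k\alpha$ modulo the image of $b$, with $\alpha$ closed. By Lemma \ref{detect}, $\alpha$ is exact. Hence $\pi_k\alpha$ also lies in the image of $b$.
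\end{proof}

\section{Proof of Theorem \ref{main}}

Put $X_m=\widehat{L_2/L_m}$. In the multilinear part $\ker b=\nabla A$, so $X_m$ is a quotient of $(A\otimes V/\nabla A)[\bi]$. Let $\Gamma_m\subset X_m$ be the image of $\ker b$. It is a torsion module, and
\begin{equation}\label{Gamma}
(L_2/L_m)[\bi]=X_m/\Gamma_m .
\end{equation}
By Lemma \ref{LM}, we have $X_{2k+2}=(Q_k\otimes V/\nabla Q_k)[\bi]$. So for $1\le k<p/2$, the reduction $\bar\psi_k$ of $\psi_k$ modulo $g$ is defined on all $X_m$ with $m\ge2k+2$.

\begin{proposition}\label{torX}
Let $k\ge1$ and $2k+1<p$, and let $m$ be $2k+2$ or $2k+3$. Then $\bar\psi_k$ is injective on $\tor X_m$. For the filtration by weight, the associated graded module of $\bar\psi_k(\tor X_m)$ is $\bigoplus_r\bar\psi_k\pi_k(H^{2r+1})\cong H^{\od}$.
\end{proposition}

\begin{proof}
Filter $(L_2/L_m)(I)$ by the images of $b(F^r\otimes V)$, and let $Y_{m,r}$ be the coinvariants of the $r$-th quotient. By Lemmas \ref{dec} and \ref{LM},
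$$Y_{2k+2,r}=(U_{k,r}\otimes V/\nabla U_{k,r})[\bi].$$
By Proposition \ref{all}(a) and Lemma \ref{detect}, $\pi_k$ identifies $H^{2r+1}$ with the torsion of this module, and $\bar\psi_k$ is injective on it.

The map $Y_{2k+3,r}\to Y_{2k+2,r}$ is injective on torsion. Indeed, for $r\le2k$ the source is $(P_r\otimes V/\nabla P_r)[\bi]$. Its torsion is $\pi(H^{2r+1})$ by Lemma \ref{X}, and $\pi_k$ is a unit multiple of $\pi$. For $r>2k$, Lemma \ref{LM} and Theorem \ref{ideal} show that the kernel is a quotient of $\widehat Z_{k,j}$, where $j=2r+2-2k$. By Lemma \ref{reg}(b),(d),
$$\widehat Z_{k,j}=(G_{k,j-1}/dG_{k,j-2})[\bi]=Z_{k,j}[\bi]$$
is torsion-free. Since coinvariants are exact over $\mathbb Q$, the kernel is equal to $\widehat Z_{k,j}$.

Now let $0\ne y\in\tor X_m$. Take the largest $r$ such that $y$ comes from the coinvariants of the $r$-th filtration step. Its preimage there is torsion, and has nonzero image in $Y_{m,r}$. So the term of lowest weight of $\bar\psi_k(y)$ is $\bar\psi_k\pi_k\alpha$, with $0\ne\alpha\in H^{2r+1}$.

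It remains to show that every $\alpha\in H^{2r+1}$ occurs. It is enough to do this for $m=2k+3$. By Lemma \ref{LM}, the map $b:X_{2k+3}\to Q_{k+1}$ is injective over $\mathbb Q$. So we need $\omega\in F^r\otimes V$ with leading term $\pi_k\alpha$ and with $b\omega=0$ in $Q_{k+1}$.

First we lift $\pi_k\alpha$ to $P_r\otimes V$ in such a way that its image under $b$ in $U_{k+1,r+1}$ is zero. For $r\le2k$, a unit multiple of $\pi\alpha$ will do. For $r>2k$, take any lift. A nonzero multiple of it differs from $\pi\alpha$ by an element of $\Phi^k_r\otimes V$. So its image under $b$ lies in the saturated submodule $Z_k$, and Theorem \ref{ideal}(i) allows us to correct the lift by an element of $\Phi^k_r\otimes V$.

Lift the result to $\omega\in F^r\otimes V$. If $b\omega\ne0$ in $Q_{k+1}$, let $u\in U_{k+1,r'}$ be its leading term, so that $r'\ge r+2$. Since $b\omega\in L_2$, we have $\nabla u=0$ and $\rho_{k+1}(u)\equiv0$ modulo $g$. As $k+1<p/2$, Proposition \ref{all}(b) applies. So we can remove $u$ by subtracting from $\omega$ an element of $F^{r'-1}\otimes V$. After finitely many steps $b\omega=0$.
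\end{proof}

Now we can prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $3\le m<p$. By Proposition \ref{torX}, $\tor X_{m+1}$ is a free $\kk/g$-module of rank $2^{n-2}$. By Lemma \ref{detect}(b), $\Gamma_{m+1}$ is a free direct summand of rank one. Since $A/L_2$ is free, \eqref{Gamma} gives (iii).

We also have $\Gamma_3\cong\kk/g$, by Lemma \ref{indep}. So the surjection $\Gamma_{m+1}\to\Gamma_m$ is always bijective, and \eqref{Gamma} gives
$$\tor_pB_{n,m}[\bi]\cong T:=\ker(\tor X_{m+1}\to\tor X_m).$$
If $m=2k+2$, then $\bar\psi_k$ is injective on $\tor X_{m+1}$ and factors through $X_m$. So $T=0$, which proves (i).

Let $m=2k+1$. Put $q_r=\max(1,2r-2k+3)$, and let $T_r\subset H^{2r+1}$ be the kernel of multiplication by $q_r$. If $r<2k$, then $q_r\le m$, so $T_r=0$. By \eqref{dR}, the group in (ii) is $\bigoplus_rT_r$.

We first bound $T$ from above. Suppose that an element of $T$ has leading term $\pi_k\alpha$, with $\alpha\in H^{2r+1}$. For $k\ge2$, this term maps to $q_r\pi_{k-1}\alpha$ in $U_{k-1,r}\otimes V$. Applying $\bar\psi_{k-1}$, we get $q_r\alpha=0$. For $k=1$, Lemma \ref{LM} and Theorem \ref{ideal} identify $(L_2/L_3)(I)$ with the exact even forms. So $u\otimes x\mapsto\tilde\sigma_0(u)\,dx$ identifies $X_3$ with $(\Omega^{\od}/d\Omega^{\ev})[\bi]$. This map sends $\pi_1\alpha$ to $(2r+1)\alpha=q_r\alpha$, so again $q_r\alpha=0$. Hence $|T|\le\prod_r|T_r|$.

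Now we construct elements of $T$. Let $r\ge2k$ and $q=q_r$, and put $e=\gcd(g,q)$. Let $\alpha$ represent an element of $T_r$, so that $e\alpha=d\gamma$. For $k\ge2$ choose $w\in U_{k,r}$ lifting $\pi_{k-1}\gamma$, and for $k=1$ put $w=0$. Then $h=\pi_k\gamma-qw$ lies in the last piece $G_{k-1}$ of $U_{k,r}$, and
$$\nabla h=e\omega,\qquad\omega=\pi_k\alpha-\frac qe\nabla w .$$
Since this piece is saturated, $\omega\in G_{k-1}\otimes V$.

Let $\tilde h\in M_{2k-1}/M_{2k+1}$ and $\tilde\omega\in(M_{2k-1}/M_{2k+1})\otimes V$ be the homogeneous lifts given by Corollary \ref{Q}. Then $\nabla\tilde h=e\tilde\omega$. So $\tilde\omega$ defines an element of $X_{2k+2}$ which is killed by $e$ and has leading term $\pi_k\alpha$. Its image in $X_{2k+1}$ is zero. For $k\ge2$ this is because the image is a torsion element killed by $\bar\psi_{k-1}$. For $k=1$ it is because the image is the exact form $q\alpha$. Thus $\tilde\omega\in T$.

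The module $T_r$ is free over $\kk/e$. Applying this construction to a basis of each $T_r$, we obtain a homomorphism $\bigoplus_rT_r\to T$. Comparison of leading terms shows that it is injective. By the upper bound it is an isomorphism, which proves (ii).
\end{proof}

\begin{thebibliography}{BEJKL}

\bibitem[AE]{AE} N. Abughazalah, P. Etingof, \emph{On properties of the lower central series of associative algebras}, arXiv:1508.00943.

\bibitem[AJ]{AJ} N. Arbesfeld, D. Jordan, \emph{New results on the lower central series quotients of a free associative algebra}, arXiv:0902.4899.

\bibitem[BJ]{BJ} A. Bapat, D. Jordan, \emph{Lower central series of free algebras in symmetric tensor categories}, arXiv:1001.1375.

\bibitem[BEJKL]{BEJKL} S. Bhupatiraju, P. Etingof, D. Jordan, W. Kuszmaul, J. Li, \emph{Lower central series of a free associative algebra over the integers and finite fields}, arXiv:1203.1893.

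\bibitem[Br]{Br} J.-L. Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. 28 (1988), 93--114.

\bibitem[CQ]{CQ} J. Cuntz, D. Quillen, \emph{Algebra extensions and nonsingularity} and \emph{Cyclic homology and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289 and 373--442.

\bibitem[DK]{DK} G. Deryabina, A. Krasilnikov, \emph{Products of commutators in a Lie nilpotent associative algebra}, arXiv:1509.08890.

\bibitem[DKM]{DKM} G. Dobrovolska, J. Kim, X. Ma, \emph{On the lower central series of an associative algebra} (with an appendix by P. Etingof), arXiv:0709.1905.

\bibitem[DSV]{DSV} V. Dotsenko, S. Shadrin, B. Vallette, \emph{De Rham cohomology and homotopy Frobenius manifolds}, J. Eur. Math. Soc. 17 (2015), 535--547.

\bibitem[FS]{FS} B. Feigin, B. Shoikhet, \emph{On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras}, Math. Res. Lett. 14 (2007), 781--795.

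\bibitem[FrS]{FrS} E. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[Ka]{Ka} M. Kapranov, \emph{Noncommutative geometry based on commutator expansions}, arXiv:math/9802041.

\bibitem[Kr]{Kr} A. Krasilnikov, \emph{The additive group of a Lie nilpotent associative ring}, arXiv:1204.2674.

\bibitem[N]{N} J. Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge University Press, 2010.

\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\end{thebibliography}

\end{document}
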